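\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\Mloc}{\mathbb{M}^{\rm loc}}
\newcommand{\Mbar}{\overline{\mathbb{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Equations of orthogonal local models]{On the equations of orthogonal local models of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zachos showed that the Pappas--Zhu local model attached to a vertex lattice in a quadratic space is, near its worst point, a quadric hypersurface in the scheme of matrices of rank at most one. We give a short proof of this theorem which treats all parities at once. It rests on one formula for the points of the generic fiber and on the irreducibility of one polynomial, $q_0(x)q_1(y)+4\pi$. Factoring this polynomial modulo $\pi$ shows that the special fiber is reduced and gives its irreducible components.
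\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of integral models of Shimura varieties with parahoric level are governed by local models (see \cite{KP}). Pappas and Zhu \cite{PZ} define these as closures of orbits in a global affine Grassmannian. Such a closure is flat by construction, but it does not come with equations.

This paper concerns the local models of Shimura varieties for spinor similitude groups of signature $(d-2,2)$. Let $F$ be a finite extension of $\mathbb{Q}_p$, with $p\neq 2$, and let $\pi$ be a uniformizer. Let $V$ be a non-degenerate quadratic space over $F$ of dimension $d\geq 5$, and let $\Lambda\subset V$ be a vertex lattice, that is, $\pi\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. Put
\[
l=\operatorname{length}(\Lambda^\vee/\Lambda),\qquad m=d-l,\qquad l_*=\min(l,m).
\]
Consider the local model for ${\rm SO}(V)$, the connected stabilizer of $\Lambda$, and the minuscule coweight $\mu$ with weights $(-1,0,\dots,0,1)$. We write $\Mloc(\Lambda)$ for its base change to the ring of integers $\CO$ of the completed maximal unramified extension $\breve F$ of $F$.

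For $l_*\leq 1$ this scheme is a quadric; see Madapusi Pera \cite{MP} and He, Pappas and Rapoport \cite[\S 12.7]{HPR}. For $l_*\geq 2$, which we assume from now on, Zachos \cite{Za} found the equations of an affine chart around the worst point. Pappas and Zachos \cite{PaZa} gave a variant of the proof, put the equations in a form independent of parity, and used them to construct regular integral models. Reducedness and Cohen--Macaulayness of the special fiber are also known for much more general groups, by deeper methods \cite{PZ,HR,HSY}. More recently, Louren\c{c}o, Richarz, Viehmann and Wedhorn \cite{LRVW} have given moduli descriptions of v-sheaf local models in great generality. Their results give topological flatness, whereas here the scheme structure is at issue.

Our purpose is to give a simpler proof of the theorems of \cite{Za}. Section \ref{prelim} recalls the definition of $\Mloc(\Lambda)$. Sections \ref{chart} and \ref{flat} contain the whole proof of the main results, Theorems \ref{thmR} and \ref{thmI}. Section \ref{special} treats the special fiber of the chart, and Section \ref{global} passes from the chart to the entire local model. The Appendix matches our coordinates with those of \cite{Za}.

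To state the results, let
\[
X=\begin{pmatrix}E&O\\ B&A\end{pmatrix}
\]
be a $d\times d$ matrix of variables, where $E$ has size $m\times m$ and $A$ has size $l\times l$. Let $J_s$ be the $s\times s$ matrix with $1$ on the antidiagonal and $0$ elsewhere. There is no condition on the parities of $d$ and $l$ in what follows.

\begin{Theorem}\label{thmR}
The worst point of $\Mloc(\Lambda)$ has an affine open neighborhood $\CU$ isomorphic to $\Spec(R)$, where
\[
R=\CO[B]\big/\big(\wedge^2B,\ \Tr(BJ_mB^\top J_l)+4\pi\big).
\]
\end{Theorem}

The chart $\CU$ is by definition a closed subscheme of $\Spec\CO[X]$; see \S\ref{lm}. Set
\[
S_0=\diag(J_m,0),\qquad S_1=\diag(0,J_l),\qquad S=S_0+\pi S_1,
\]
and let $I=I^{\rm naive}+I^{\rm add}\subset\CO[X]$, where
\begin{align*}
I^{\rm naive}&=\big(X^2,\ \wedge^2X,\ X^\top S_0X-2\pi SX,\ X^\top S_1X+2SX\big),\\
I^{\rm add}&=\big(\Tr(X),\ \Tr(A)+2\pi,\ BJ_mB^\top-2AJ_l\big).
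\end{align*}

\begin{Theorem}\label{thmI}
The ideal of $\CU$ in $\CO[X]$ is $I$, and the inclusion $\CO[B]\subset\CO[X]$ induces an isomorphism $R\cong\CO[X]/I$. In particular, these rings are flat over $\CO$.
\end{Theorem}

\begin{Theorem}\label{thmS}
The schemes $\CU$ and $\Mloc(\Lambda)$ are Cohen--Macaulay. The special fiber of each is reduced and Cohen--Macaulay of dimension $d-2$. It has two irreducible components if $l_*>2$ and three if $l_*=2$.
\end{Theorem}

The proof runs as follows. The generic fiber of $\CU$ consists of the matrices $-2vv^\top S/(v^\top S_1v)$ with $v$ isotropic. From this we get surjections
\[
R\longrightarrow\CO[X]/I\longrightarrow\Gamma(\CU,\CO_\CU).
\]
The substitution $B=yx^\top$ embeds $R$ in the domain $\CO[x,y]/(q_0(x)q_1(y)+4\pi)$, where $q_0$ and $q_1$ are the quadratic forms with matrices $J_m$ and $J_l$. This embedding is evaluation at a single field-valued point of $\CU$. Both surjections are therefore injective.

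In this way we never have to deduce the equations of $I$ from those of $R$, which is the long computation of \cite[\S 4]{Za}. The argument also needs no Cohen--Macaulay property, no dimension count and no study of the generic fiber of the naive scheme. For the special fiber, the factorization of $q_0q_1$ takes the place of the localizations and Gr\"obner bases of \cite[\S\S 6--7]{Za}.

The statements, the chart and the ideal $I$ are due to Zachos, and the form of $R$ used above is that of \cite[\S 1.2]{PaZa}. The substitution $B=yx^\top$ is the classical Segre parametrization. The Segre cone and the quadric of isotropic lines are both central to \cite{PaZa}, where they serve to analyze a blow-up of $\Mloc(\Lambda)$ once the chart is known. Our contribution is to use them to determine the chart itself. Reduction to the worst point is a standard device; see G\"ortz \cite{Go}.

\smallskip
{\bf Notation:} The residue field of $\CO$ is $k$; it is algebraically closed of odd characteristic. Vectors are columns and $\top$ denotes transposition. For a matrix of variables $M$, the polynomial ring in its entries is $\CO[M]$. In a list of generators of an ideal, a matrix stands for its entries and $\wedge^2M$ stands for the $2\times2$ minors of $M$.

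\section{Preliminaries}\label{prelim}

\subsection{Quadratic forms}
Since $p\neq2$, the lattice $\Lambda\otimes\CO$ has an orthogonal basis. Every unit of $\CO$ is a square, so unimodular symmetric forms over $\CO$ of the same rank are isometric. Hence $\Lambda\otimes\CO$ has a basis $e_1,\dots,e_d$ with Gram matrix $S=\diag(J_m,\pi J_l)$. We let $\mu(t)$ multiply $e_1$ by $t^{-1}$ and $e_m$ by $t$, and fix the other basis vectors.

\subsection{Local models}\label{lm}
We recall the Pappas--Zhu definition in terms of lattices; see \cite{PZ}, \cite[\S 12.7]{HPR} and \cite[\S 4]{PaZa}. This is also the starting point of \cite{Za}, and it is all that we use from the theory of local models.

Put $t=u-\pi$ and equip $\BL=\CO[u]^d$ with the form $S_0+uS_1=S+tS_1$. For an algebraically closed field $K\supset\breve F$, set
\[
L^+G(K)=\{g\in{\rm SL}_d(K[[t]]) : g^\top(S+tS_1)g=S+tS_1\}.
\]
The global affine Grassmannian of $\BL$ parametrizes, over an $\CO$-algebra $C$, the finitely generated projective $C[u]$-modules $\CL$ with $t^N\BL_C\subset\CL\subset t^{-N}\BL_C$ for some $N$. Its generic fiber contains the smooth projective variety $X_\mu$ whose $K$-points form the $L^+G(K)$-orbit of $\mu(t)\BL_K$. The local model $\Mloc(\Lambda)$ is the reduced Zariski closure of $X_\mu$. (In the references the closure is formed in a closed sub-ind-scheme of lattices satisfying $\CL\subset\CL^\vee\subset u^{-1}\CL$, which gives the same scheme.)

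All lattices in the orbit satisfy the closed condition $t\BL\subset\CL\subset t^{-1}\BL$. So the map $\CL\mapsto\CF=t\CL/t^2\BL$ identifies $\Mloc(\Lambda)$ with the reduced closure of $X_\mu$ in the ordinary Grassmannian
\[
\Gr=\Gr(d,\BL/t^2\BL),\qquad \BL/t^2\BL=\CO^d\oplus t\CO^d.
\]
The \emph{worst point} is $\CL=\BL_k$, that is, $\CF=tk^d$. The graphs $\CF=\{Xw+tw\}_w$ of $d\times d$ matrices $X$ form an open subscheme $\Spec\CO[X]$ of $\Gr$, and we set
\[
\CU=\Mloc(\Lambda)\cap\Spec\CO[X].
\]
This scheme is reduced and $\CO$-flat. Therefore a polynomial in $\CO[X]$ vanishes on $\CU$ as soon as it vanishes on $\CU(K)$.

\section{An Affine Chart}\label{chart}

In this section $K$ is any algebraically closed field containing $\breve F$.

\begin{Lemma}\label{points}
The set $\CU(K)$ consists of the matrices
\[
X_v=-\frac{2\,vv^\top S}{v^\top S_1v},\qquad\text{where }v\in K^d,\quad v^\top Sv=0,\quad v^\top S_1v\neq0.
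\]
\end{Lemma}

\begin{proof}
Write $\perp$ for orthogonal complements in $(K^d,S)$. The lattice $\mu(t)\BL_K$ corresponds to $\CF_0=Ke_1\oplus te_1^\perp$. Let $g\in L^+G(K)$ and write $ge_1\equiv v+tv'$ modulo $t^2$. Then
\[
g\CF_0=K(v+tv')\oplus tv^\perp.
\]
Since $ge_1$ is isotropic for $S+tS_1$, we have
\[
v^\top Sv=0,\qquad 2v^\top Sv'+v^\top S_1v=0.
\]
The space $g\CF_0$ is a graph exactly when $v'\notin v^\perp$, that is, when $v^\top S_1v\neq0$. Its matrix then kills $v^\perp$ and sends $v'$ to $v$, so it equals $vv^\top S/(v^\top Sv')=X_v$.

Every nonzero isotropic $v$ arises in this way. Indeed, by Witt's theorem $v=g_0e_1$ for an isometry $g_0$ of $(K^d,S)$. Using a reflection that fixes $e_1$, we can arrange $\det g_0=1$. The matrix $\delta=\diag(1_m,\sqrt{1+t/\pi}\cdot1_l)$ satisfies $\delta^\top S\delta=S+tS_1$ and $\delta\equiv1$ modulo $t$, so we may take $g=\delta^{-1}g_0\delta$.
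\end{proof}

Write $v=(v_0,v_1)\in K^m\oplus K^l$ and $c=-2/(v^\top S_1v)$. The lower blocks of $X_v=c\,vv^\top S$ are
\begin{equation}\label{blocks}
B=c\,v_1v_0^\top J_m,\qquad A=\pi c\,v_1v_1^\top J_l.
\end{equation}

\begin{Lemma}\label{surj}
The maps $\CO[B]\subset\CO[X]\to\Gamma(\CU,\CO_\CU)$ induce surjections
\[
R\xrightarrow{\ \alpha\ }\CO[X]/I\xrightarrow{\ \beta\ }\Gamma(\CU,\CO_\CU).
\]
\end{Lemma}

\begin{proof}
For $\beta$ we must check that $I$ vanishes at $X=X_v$. This matrix has rank one, and $v^\top Sv=0$ gives $X^2=0$ and $\Tr(X)=0$. We also have
\[
c\,v^\top S_1v=-2,\qquad c\,v^\top S_0v=2\pi,\qquad X^\top S_iX=c\,(v^\top S_iv)\,SX\quad(i=0,1).
\]
This gives the other two relations of $I^{\rm naive}$. Finally, \eqref{blocks} gives $\Tr(A)=-2\pi$ and $BJ_mB^\top=2\pi c\,v_1v_1^\top=2AJ_l$.

For $\alpha$ we work in $\CO[X]/I$. The last relation of $I^{\rm add}$ and the first $m$ rows of $X^\top S_1X+2SX=0$ read
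\[
A=\tfrac12BJ_mB^\top J_l,\qquad (E\mid O)=-\tfrac12J_mB^\top J_l\,(B\mid A).
\]
So the entries of $B$ generate $\CO[X]/I$. They satisfy the relations of $R$ because $\wedge^2X=0$ and $\Tr(A)=-2\pi$.
\end{proof}

\section{Flatness}\label{flat}

Let $x=(x_1,\dots,x_m)^\top$ and $y=(y_1,\dots,y_l)^\top$ be vectors of variables, and put
\[
q_0=x^\top J_mx,\qquad q_1=y^\top J_ly,\qquad f=q_0q_1+4\pi,\qquad \widetilde R=\CO[x,y]/(f).
\]
We give each $x_j$ weight $1$ and each $y_i$ weight $-1$. A subscript $0$ on a ring denotes its part of weight zero. For every ring $C$, the substitution $B=(b_{ij})\mapsto yx^\top$ gives the Segre isomorphism
\begin{equation}\label{segre}
C[B]/(\wedge^2B)\xrightarrow{\ \sim\ }C[x,y]_0.
\end{equation}
Indeed, modulo the minors, a monomial $b_{i_1j_1}\cdots b_{i_sj_s}$ is unchanged when the indices $j_1,\dots,j_s$ are permuted. Hence $y_{i_1}\cdots y_{i_s}x_{j_1}\cdots x_{j_s}\mapsto b_{i_1j_1}\cdots b_{i_sj_s}$ is a well-defined inverse.

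\begin{Lemma}\label{domain}
The ring $\widetilde R$ is a domain in which $\pi\neq0$, and $B\mapsto yx^\top$ identifies $R$ with the subring $\widetilde R_0$.
\end{Lemma}

\begin{proof}
The map \eqref{segre} sends $\Tr(BJ_mB^\top J_l)+4\pi$ to $f$. Since $f$ has weight zero, $\widetilde R_0=\CO[x,y]_0/f\,\CO[x,y]_0\cong R$.

The polynomial $f$ is irreducible by Eisenstein's argument. Suppose that $f=f_1f_2$. Reduction modulo $\pi$ preserves the total degree of $f$, and hence those of $f_1$ and $f_2$. The reductions of $f_1$ and $f_2$ are homogeneous, because their product $q_0q_1$ is. If both had positive degree, then $\pi^2$ would divide $f_1(0)f_2(0)=4\pi$. So one factor is a constant with nonzero reduction, that is, a unit. As $\CO[x,y]$ is factorial, $\widetilde R$ is a domain. Finally, $f$ does not divide $\pi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmR} and \ref{thmI}]
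Let $K$ be an algebraic closure of the fraction field of $\widetilde R$. It contains $\breve F$, and $q_1\neq0$ in $K$ because $q_0q_1=-4\pi$. Consider
\[
v=\big(-\tfrac12q_1J_mx,\ y\big)\in K^m\oplus K^l.
\]
We have $v^\top Sv=\frac14q_1f=0$ and $v^\top S_1v=q_1\neq0$. By Lemma \ref{points}, $X_v$ is a point of $\CU(K)$, and by \eqref{blocks} its block $B$ is $yx^\top$. The composite
\[
R\xrightarrow{\ \alpha\ }\CO[X]/I\xrightarrow{\ \beta\ }\Gamma(\CU,\CO_\CU)\xrightarrow{\ X\mapsto X_v\ }K
\]
is therefore the injection $R\hookrightarrow\widetilde R\subset K$ of Lemma \ref{domain}. Since $\alpha$ and $\beta$ are surjective by Lemma \ref{surj}, both are isomorphisms. Lastly, $I\subset(\pi,X)$, so $\CU$ contains the worst point.
\end{proof}

\section{Special Fiber}\label{special}

Here we prove Theorem \ref{thmS} for $\CU$. Put $D=k[x,y]_0$. By Theorem \ref{thmR} and \eqref{segre}, the special fiber of $\CU$ is $\overline\CU=\Spec(D/q_0q_1D)$.

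\subsection{Reducedness}
A non-degenerate quadratic form over $k$ is irreducible if its rank is at least $3$. In rank $2$ our forms are $2x_1x_2$ and $2y_1y_2$. So $q_0q_1$ is squarefree in $k[x,y]$, and $k[x,y]/(q_0q_1)$ is reduced. Its weight zero part $D/q_0q_1D$ is then reduced as well.

\subsection{Irreducible components}
For each irreducible factor $h$ of $q_0q_1$, taken up to scalars, the ideal $\mathfrak p_h=D\cap h\,k[x,y]$ is prime. The intersection of these ideals is $q_0q_1D$. Each $h$ involves only one of the two sets of variables, and $\mathfrak p_h$ is generated by the products of $h$ with the monomials of degree $\deg h$ in the other set.

Let $h'$ be a different factor. Since $l,m\geq2$, the set of variables not involved in $h$ contains some $z$ which is not a multiple of $h'$. Then $hz^{\deg h}$ lies in $\mathfrak p_h$ and not in $\mathfrak p_{h'}$. Thus the irreducible components of $\overline\CU$ correspond bijectively to the factors $h$. There are two if $l_*>2$. There are three if $l_*=2$, as $d\geq5$ excludes $l=m=2$.

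Since $BJ_mB^\top=q_0\,yy^\top$ and $B^\top J_lB=q_1\,xx^\top$, the prime ideals of the components are
\begin{align*}
\mathfrak p_{q_0}&=(BJ_mB^\top)\ \text{ if }m>2, & \mathfrak p_{x_j}&=(\text{column $j$ of }B),\ j=1,2,\ \text{ if }m=2,\\
\mathfrak p_{q_1}&=(B^\top J_lB)\ \text{ if }l>2, & \mathfrak p_{y_i}&=(\text{row $i$ of }B),\ i=1,2,\ \text{ if }l=2.
\end{align*}

\subsection{The Cohen--Macaulay property}\label{CM}
The domain $D$ is the homogeneous coordinate ring of the Segre variety $\mathbb P^{m-1}\times\mathbb P^{l-1}$, so it has dimension $d-1$. It is classical that $D$ is Cohen--Macaulay \cite{HE}. Indeed, the K\"unneth formula gives $D=\bigoplus_sH^0(\CO(s,s))$ and $H^i(\CO(s,s))=0$ for $0<i<d-2$ and all $s\in\mathbb Z$, which is the cohomological criterion for this property.

As $q_0q_1$ is a nonzero element of $D$, the scheme $\overline\CU$ is Cohen--Macaulay of dimension $d-2$. Since $\CU$ is flat over $\CO$ with smooth generic fiber, $\CU$ is Cohen--Macaulay too.

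\section{The Worst Point}\label{global}

It remains to prove Theorem \ref{thmS} for $\Mloc(\Lambda)$. Let $\Mbar$ be its special fiber. One can appeal to the description of $\Mbar$ as a union of Schubert varieties in \cite{PZ}, as is done in \cite{Za}. The following lemma makes that result unnecessary.

\begin{Lemma}\label{fixed}
There is a connected algebraic subgroup $\Gamma\subset{\rm GL}(\BL_k/t^2\BL_k)$ such that every element of $\Gamma(k)$ preserves the subscheme $\Mbar$ of $\Gr_k$, and every nonempty closed $\Gamma$-stable subset of $\Gr_k$ contains the worst point.
\end{Lemma}

\begin{proof}
For $Y\in\Mat_{l\times m}(\CO)$ put $Y^*=J_mY^\top J_l$ and
\[
\xi=\begin{pmatrix}0&-uY^*\\ Y&0\end{pmatrix},\qquad g_Y=(1+\xi)(1-\xi)^{-1}.
\]
The matrices $1\pm\xi$ are conjugate under $\diag(1_m,-1_l)$, and their common determinant is $1$ modulo $u$, hence a unit of $\CO[[t]]$. So $g_Y\in{\rm SL}_d(\CO[[t]])$. As $(S_0+uS_1)\xi$ is skew-symmetric, the Cayley transform $g_Y$ preserves the form $S_0+uS_1$. It therefore acts on $\Gr$ preserving $X_\mu$ and its closure $\Mloc(\Lambda)$.

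Modulo $\pi$ we have $u=t$. Write
\[
W=\BL_k/t^2\BL_k=k^m\oplus k^l\oplus tk^m\oplus tk^l,
\]
number the summands $0,1,2,3$, and let $W_i$ be the sum of those numbered $\geq i$. Then $(g_Y-1)W_i\subset W_{i+1}$. The maps induced by $g_Y-1$ between successive graded pieces are $2Y$, $-2Y^*$ and $2Y$. Let $\Gamma$ be the group generated by the reductions of the $g_Y$. These form an irreducible family containing $1$, so $\Gamma$ is closed and connected \cite[Proposition 2.2]{Bo}. It is unipotent because it acts trivially on the graded pieces.

By Borel's fixed point theorem \cite[Theorem 10.4]{Bo}, a nonempty closed $\Gamma$-stable subset of $\Gr_k$ contains a fixed point $\CF$. Filter $\CF$ by the subspaces $\CF\cap W_i$. Since $Y$ is arbitrary, ${\rm gr}_i\CF\neq0$ implies ${\rm gr}_{i+1}\CF={\rm gr}_{i+1}W$. If $\CF\not\subset W_2$, it follows that $\CF\supsetneq W_2$, which contradicts $\dim\CF=d=\dim W_2$. Hence $\CF=W_2=tk^d$.
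\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmS}]
The locus where $\Mbar$ is not reduced or not Cohen--Macaulay is closed and $\Gamma$-stable. By Section \ref{special} it misses the worst point, so it is empty. Since $\Gamma$ is connected, each irreducible component of $\Mbar$ is $\Gamma$-stable and therefore meets $\overline\CU$. So $\overline\CU$ is dense in $\Mbar$, and the two schemes have the same dimension and the same number of components. Finally, $\Mloc(\Lambda)$ is Cohen--Macaulay by the last argument of \S\ref{CM}.
\end{proof}

\section{Appendix}

We check that $I$ and $R$ are the ideal and the ring of \cite{Za}, up to a renumbering of the variables. Put $n=\lfloor d/2\rfloor$ and $s=\lfloor m/2\rfloor$; in \cite{Za} the number $s$ is written $n-r$ or $n-r'$. In each of the four normal forms of \cite[\S 3.1]{Za}, the $\pi$-modular part of $\Lambda$ is spanned by the basis vectors with indices in
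\[
Z=\begin{cases}\{s+1,\dots,d-s\}&\text{if $m$ is even},\\ \{s+1,\dots,d-s\}\setminus\{n+1\}&\text{if $m$ is odd}.\end{cases}
\]
List first the indices outside $Z$ and then those in $Z$, each in increasing order. This turns the data $S_0$, $S_1$, $\mu$, $I^{\rm naive}$ and $\Tr(X)$ of \cite{Za} into ours. It remains to compare the other two relations of $I^{\rm add}$. If $b_1,\dots,b_m$ are the columns of $B$, then
\begin{equation}\label{columns}
BJ_mB^\top=\sum_{j=1}^mb_{m+1-j}b_j^\top,\qquad b_ib_j^\top\equiv b_jb_i^\top\pmod{\wedge^2B}.
\end{equation}

\subsection{Same parity}
Here $m=2s$. The block $A$ of \cite{Za} is ours, and the matrix $(B_1|B_2)$ there is our $B$. By \eqref{columns} we have $BJ_mB^\top\equiv2B_2J_sB_1^\top$ modulo $\wedge^2B$. Hence
\begin{align*}
I&=I^{\rm naive}+\big(\Tr(X),\ \Tr(A)+2\pi,\ B_2J_sB_1^\top-AJ_l\big),\\
R&=\CO[B_1|B_2]\big/\big(\wedge^2(B_1|B_2),\ \Tr(B_2J_sB_1^\top J_l)+2\pi\big).
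\end{align*}
These are the presentations of \cite[Theorems 1.1--1.3 and 3.3]{Za}.

\subsection{Opposite parity}
Here $m=2s+1$. The central block of $X$ in \cite{Za}, which we call $\widehat A$, has size $l+1$ and includes the index $n+1$. The matrix $A'$ there is our $A$, so the trace relations agree. Let $Q$ be the column of $\widehat A$ with index $n+1$. Our $B$ is $(B_1|Q|B_2)$ without the row of index $n+1$. The last relation of \cite[Theorem 3.4]{Za} is
\[
H\big(2B_2J_sB_1^\top+QQ^\top-2\widehat AJ'_{l+1}\big)H,
\]
where $J'_{l+1}$ is the central block of $S_0+S_1$, and the two factors $H$ replace the row and column of index $n+1$ by zeros. On deleting that row and column we obtain
\[
2\sum_{j=1}^sb_{m+1-j}b_j^\top+b_{s+1}b_{s+1}^\top-2AJ_l.
\]
By \eqref{columns} this is $BJ_mB^\top-2AJ_l$ modulo $\wedge^2B$. So the ideal of \cite[Theorem 3.4]{Za} is $I$. The same congruence identifies the ring of \cite[\S 8]{Za} with $R$.

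\end{document}
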